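# Entropy Dilution and the Small Patch Hypothesis in Cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

If the observable Universe is a small part of a much larger host, its smoothness and Gaussianity may say little about the host. The Small Patch Hypothesis obtains Gaussianity by placing the host at, or arbitrarily near, maximum entropy. It is shown here that this assumption can be replaced by a far weaker one. Let the curvature perturbation of the host have arbitrary amplitude and statistics, with a finite entropy deficit relative to a Gaussian reference state. The mean deficit of an observable patch is then at most $\kappa$ times the deficit of the host, times the fraction of the volume that the patch occupies. This controls all statistical tests at once, at any resolution and any epoch. The optimal $\kappa$ is determined for every reference spectrum. It is below $3.1$ for the observed power law and at most $9$ for the logarithmically running spectrum proposed with the hypothesis, whereas no finite constant exists for a power law with $n_s<0$. The same calculation gives the exact linear detectability of super-horizon structure, and an ultimate uncertainty of about $7\times10^{-6}$ on $\Omega_K$. A version for observers weighted by proper volume in a strongly inhomogeneous host is also proved. Adiabaticity and the reference spectrum remain assumptions.

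## 1. Introduction

The primordial perturbations are small, statistically homogeneous and isotropic, and Gaussian within the errors. Inflation attributes these properties to early dynamics, e.g., [1]. Yet with a positive cosmological constant, $\Lambda$, no observer ever samples more than a finite comoving volume. Some of these properties might therefore reflect the size of the sample.

Shimon [2] has developed this possibility into the *Small Patch Hypothesis*. Its central claim is that a host which becomes nonlinear on some finite scale still appears smooth to its observers if $\Lambda$ is large enough. Gaussianity is treated separately, by postulating that the host maximizes entropy at fixed mean and two-point function [3]. That argument is offered as heuristic, and it does not say how close to the maximum the host must be.

The present work replaces both arguments by one inequality. Let $D(U)$ be the entropy deficit of a region $U$, i.e., the relative entropy of its perturbations with respect to a Gaussian reference state. Let $\Omega$ be the host and $V$ the volume of a patch. Let $\Omega_R$ be the set of positions whose patch lies inside the host. The average deficit over these positions satisfies

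$$
\overline{D}_{\rm patch}\;\le\;\kappa\,\frac{V}{|\Omega_R|}\,D(\Omega).
\tag{1}
$$

The host need not be Gaussian, homogeneous, isotropic or weakly perturbed. The best constant $\kappa$ is found below for any reference spectrum. For a power law with $0\le n_s\le1$ it obeys

$$
\kappa\le\frac{18}{(1+n_s)(2+n_s)}.
\tag{2}
$$

The postulate of [2] corresponds to $D(\Omega)\to0$. According to Equation (1), it is enough that $D(\Omega)$ be small compared with the number of patches in the host. That number exceeds $10^{31}$ in the example of [2].

The paper is arranged as follows. Section 2 reviews earlier work and the questions it leaves open. Equation (1) and its optimality are proved in Section 3, and $\kappa$ is evaluated in Section 4. Section 5 draws the statistical consequences, and Section 6 treats large-amplitude structure. Section 7 is a summary. Appendix A proves Equation (2), and Appendix B gives numerical values.

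## 2. Earlier Work and Open Questions in the Small Patch Picture

First, the criterion used in [2] is that the dimensionless spectrum be much smaller than unity on observable scales. This does not suffice to reproduce the standard sky, because longer modes produce curvature and tides within the patch. This is the Grishchuk–Zel'dovich effect [4–6]. It has mostly been quantified through particular observables, such as the quadrupole of the cosmic microwave background or the volume-averaged curvature [7,8]. To establish that a host is invisible, every observable has to be controlled.

Second, Nelson and Shandera [9], and LoVerde, Nelson and Shandera [10], showed that small subvolumes of a strongly non-Gaussian Universe can appear weakly non-Gaussian. This is the closest cosmological precedent for the present result. It concerns the moments of fields that are local functions of a Gaussian field. More recently, the relative entropy of the full three-dimensional observable field has been evaluated numerically for specific Gaussian models, with nontrivial topology [11] or a boundary [12]. These works do not give a bound for general hosts.

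Third, Equation (1) with $\kappa=1$ would be ordinary subadditivity of entropy if different places were independent in the reference state. A nearly scale-invariant field has long-range correlations, and the inequality with $\kappa=1$ turns out to be false for it. The appropriate tool is the entropy form of the geometric Brascamp–Lieb inequality [13–15]; see also [16] for Gaussian fields on networks. Step 1 of the proof below is the known semigroup argument for that inequality, adapted to infinitely many variables. Likewise, Bessel representations of power-law fields in a ball are known [17]. What is added here is their combination for a cosmological patch with its gauge modes removed, which yields the optimal constant, the explicit bounds on it, and the threshold $n_s=0$.

Finally, when the curvature perturbation is of order unity, both the size of a patch and the density of observers vary across the host. Braden et al. [18] showed, using numerical relativity, that this strongly affects inferences from the quadrupole. A statement about typical observers has to allow for it.

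## 3. The Entropy of a Patch in a Very Large Universe

As in [2], perturbations are taken to be scalar, adiabatic and in the growing mode. They are specified by the primordial spatial metric $e^{2\zeta(\mathbf x)}\delta_{ij}$. Everything that a comoving observer at $\mathbf x$ will ever see is determined by the data in a ball $B_{\mathbf x}$, whose radius is the total conformal time, e.g., [11]. For matter and $\Lambda$ this radius is

$$
R=\int_0^\infty\frac{da}{a^2H}
=\frac{\Gamma(\frac16)\Gamma(\frac13)}{3\sqrt\pi}
\left(\frac{8\pi G\rho_{m0}}{3}\right)^{-1/3}\left(\frac{\Lambda}{3}\right)^{-1/6},
\tag{3}
$$

and radiation only lowers it. Thus $V=4\pi R^3/3\propto\Lambda^{-1/2}$ at fixed comoving matter density. The dependence of the coordinate radius on $\zeta$ is restored in Section 6.

A constant in $\zeta$ is a rescaling of coordinates, and a uniform gradient is a gauge mode at linear order [6]. The observables of an open region $U$ are therefore taken to be all functions of the quantities

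$$
\zeta(f)=\int\zeta f\,d^3x,\qquad
f\in\mathcal T(U)=\Big\{f\in C_c^\infty(U):\ \int f\,d^3x=0,\ \int\mathbf x f\,d^3x=0\Big\}.
\tag{4}
$$

Section 6 also gives a version in which the gradient is retained.

The reference state $\gamma$ is the centered Gaussian field with dimensionless spectrum $\mathcal P(k)$. With $P=2\pi^2\mathcal P/k^3$, the variance of $\zeta(f)$ in this state is

$$
\|f\|^2=\int\frac{d^3k}{(2\pi)^3}\,P(k)\,|\hat f(\mathbf k)|^2 .
\tag{5}
$$

It is assumed that $P$ is positive and continuous, and that these variances are finite. Let $\mathcal H$ be the real Hilbert space of all $\hat h(\mathbf k)=\hat h(-\mathbf k)^*$ with finite norm (5). Let $\mathcal H(U)$ be the closure of $\mathcal T(U)$ in it, and $\Pi_U$ the orthogonal projection on $\mathcal H(U)$.

The host has an arbitrary probability law $\mu$. For finitely many observables, with densities $p_\mu$ and $p_\gamma$, the relative entropy is $\int p_\mu\ln(p_\mu/p_\gamma)$. The deficit $D(U)$ is the supremum of this quantity over all finite subsets of $\mathcal T(U)$.

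If $\mu$ has the same mean and covariance as $\gamma$, then $\int p_\mu\ln p_\gamma=\int p_\gamma\ln p_\gamma$. In that case $D$ is exactly the amount by which the Shannon entropy falls short of the maximum invoked in [2]. Otherwise $D$ also includes the cost of the different mean and covariance. Standard properties of relative entropy will be used freely: it is convex, lower semicontinuous, and never increased by discarding data [19].

Finally, define the window of the patch by

$$
w(k)=\frac{P(k)}{V}\,\sup_f\frac{|\hat f(\mathbf k)|^2}{\|f\|^2},
\qquad \kappa=\sup_{k>0}w(k).
\tag{6}
$$

Here $f$ runs over nonzero complex combinations of elements of $\mathcal T(B_{\mathbf 0})$. By rotational symmetry, $w$ depends only on $k=|\mathbf k|$.

**Theorem 1.** *For every host with $D(\Omega)<\infty$ there is a positive measure $\rho$ on wavenumbers, independent of $R$ and of total mass at most $D(\Omega)$, such that*

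$$
\int_{\Omega_R}D(B_{\mathbf x})\,d^3x\;\le\;V\!\int w(k)\,d\rho(k)\;\le\;\kappa V D(\Omega).
\tag{7}
$$

*For given $P$ and $R$, no constant smaller than $\kappa$ bounds the left-hand side in this way for all hosts.*

The proof has three steps.

*Step 1: one operator bounds the deficit of every subregion.* Since $D(\Omega)$ is finite, $\mu$ has a density $p$ with respect to $\gamma$ on the observables of $\Omega$. Write $\mathbb E$ for expectation in $\gamma$. For a closed subspace $F\subset\mathcal H(\Omega)$, let $p_F=\mathbb E[p\,|\,F]$ be the marginal density of the variables $\zeta(f)$ with $f\in F$. Their deficit is $D(F)=\mathbb E[p_F\ln p_F]$. The claim is that there is a positive operator $M$ with

$$
{\rm tr}\,M\le D(\Omega),\qquad D(F)\le{\rm tr}(\Pi_FM)\quad\text{for every }F.
\tag{8}
$$

Suppose first that there are finitely many variables. In an orthonormal basis, $\gamma$ is a standard Gaussian in coordinates $z$. Evolve $p$ by the Ornstein–Uhlenbeck equation $\partial_tp_t=\nabla^2p_t-z\cdot\nabla p_t$. The de Bruijn identity [20] states that

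$$
\mathbb E[p\ln p]=\int_0^\infty\mathbb E\Big[\frac{|\nabla p_t|^2}{p_t}\Big]dt .
\tag{9}
$$

Define $M=\int_0^\infty\mathbb E[\nabla p_t\otimes\nabla p_t/p_t]\,dt$, so that ${\rm tr}\,M=\mathbb E[p\ln p]$. The evolution acts independently on $F$ and its orthogonal complement. Hence $(p_F)_t=\mathbb E[p_t|F]$ and $\nabla(p_F)_t=\mathbb E[\Pi_F\nabla p_t|F]$. The Cauchy–Schwarz inequality gives

$$
\frac{|\nabla(p_F)_t|^2}{(p_F)_t}\le\mathbb E\Big[\frac{|\Pi_F\nabla p_t|^2}{p_t}\,\Big|\,F\Big].
\tag{10}
$$

Averaging, integrating over $t$, and applying Equation (9) to $p_F$ proves the claim in this case.

In general, choose an orthonormal basis $e_1,e_2,\dots$ of $\mathcal H(\Omega)$. Let $p^{(N)}$ be the conditional expectation of $p$ given the first $N$ coordinates, and $M_N$ the corresponding operator. Then ${\rm tr}\,M_N\le D(\Omega)$, and $p^{(N)}\to p$ in $L^1$ by martingale convergence. Along a subsequence all matrix elements of $M_N$ converge. The limit $M$ is positive, and ${\rm tr}\,M\le D(\Omega)$ by Fatou's lemma.

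For finite-dimensional $F$, apply the finite-dimensional result in the span of $F$ and $e_1,\dots,e_N$. It bounds the deficit of $p^{(N)}$ on $F$ by ${\rm tr}(\Pi_FM_N)$, which tends to ${\rm tr}(\Pi_FM)$. Lower semicontinuity then gives Equation (8) for this $F$. A supremum over finite-dimensional subspaces gives it for all $F$.

*Step 2: averaging over the observer's position.* Let $f_j\in\mathcal T(B_{\mathbf 0})$ form an orthonormal basis of $\mathcal H(B_{\mathbf 0})$. The supremum in Equation (6) is then

$$
Vw(k)=P(k)\sum_j|\hat f_j(\mathbf k)|^2 .
\tag{11}
$$

The translates of the $f_j$ form a basis of $\mathcal H(B_{\mathbf x})$. Their inner products with any $h\in\mathcal H$ are $\int d^3k\,(2\pi)^{-3}P\hat f_j^{\,*}\hat h\,e^{i\mathbf k\cdot\mathbf x}$. Plancherel's theorem in $\mathbf x$, summed over $j$, yields

$$
\int_{\mathbb R^3}\|\Pi_{B_{\mathbf x}}h\|^2\,d^3x
=V\int\frac{d^3k}{(2\pi)^3}\,w(k)\,P(k)\,|\hat h(\mathbf k)|^2 .
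\tag{12}
$$

Write $M=\sum_im_i\,h_i\otimes h_i$, with $m_i\ge0$ and $h_i$ orthonormal. Let $\rho$ be the distribution of $|\mathbf k|$ under the measure $\sum_im_iP|\hat h_i|^2d^3k/(2\pi)^3$. Its mass is ${\rm tr}\,M$. Equations (8) and (12) now give Equation (7).

*Step 3: optimality.* Let $\kappa'<\kappa$. The set on which $w>\kappa'$ is nonempty, and it is open by Equation (11). Choose $h\ne0$ with $\hat h$ supported there. Let $\mu$ be $\gamma$ with its mean shifted by the field $u$ defined by $\hat u=P\hat h$. The mean of $\zeta(f)$ is then $\langle f,h\rangle$, so that $D(U)=\frac12\|\Pi_Uh\|^2$ for every $U$.

As $\Omega$ increases to all space, the left-hand side of Equation (7) tends to half of Equation (12). This exceeds $\frac12\kappa'V\|h\|^2$, whereas $D(\Omega)\le\frac12\|h\|^2$. The constant $\kappa'$ therefore fails for a large enough host. ∎

## 4. Power-Law and Logarithmic Spectra in a Small Patch

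Theorem 1 is useful only if $\kappa$ is finite. This is not automatic, since one long mode can influence very many patches at the entropy cost of a single variable. For a power law the window can be computed exactly.

**Theorem 2.** *Let $\mathcal P(k)=A_s(k/k_0)^{n-1}$ with $n>-2$, and put $\nu=(n+1)/2$. Then*

$$
w(k)=\frac{3\pi}{2}\frac{N(kR)}{(kR)^3},\qquad N(x)=\int_0^xt\,\Sigma(t)\,dt,
\tag{13}
$$

$$
\Sigma(t)=6J_\nu^2(t)+10J_{\nu+1}^2(t)+\sum_{j\ge2}(2j+5)J_{\nu+j}^2(t).
\tag{14}
$$

*For $0\le n\le1$ the constant $\kappa$ satisfies Equation (2), and for $n<0$ it is infinite.*

To prove this, decompose $f\in\mathcal T(B_{\mathbf 0})$ in spherical harmonics. The components are orthogonal in $\mathcal H$, and each has a transform $k^\ell F(k)Y_{\ell m}(\hat{\mathbf k})$. By the Paley–Wiener theorem, $F$ ranges over the even entire functions of exponential type less than $R$ that decrease rapidly on the real axis.

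The two conditions in Equation (4) require $F(0)=0$ for $\ell=0$ and $\ell=1$. In these sectors $F$ contains a factor $k^2$. Every component thus has the form

$$
\hat f=k^{\lambda_\ell}G(k)Y_{\ell m},\qquad
\lambda_0=2,\quad\lambda_1=3,\quad\lambda_\ell=\ell\ \ (\ell\ge2),
\tag{15}
$$

with $G$ an unconstrained function of the same class. Write $P=Ck^{n-4}$ and $\nu_\ell=\lambda_\ell+(n-3)/2$. Then

$$
\|f\|^2=\frac{C}{(2\pi)^3}\int_0^\infty|G|^2k^{2\nu_\ell+1}dk .
\tag{16}
$$

The Paley–Wiener theorem for the Hankel transform of order $\nu_\ell\ge-\frac12$ is the even case of Theorem 5 of [21]. It states that this class consists exactly of the functions

$$
G(k)=k^{-\nu_\ell}\int_0^Rg(r)J_{\nu_\ell}(kr)\,r\,dr,
\tag{17}
$$

where $r^{-\nu_\ell}g$ extends to a smooth even function of compact support in $(-R,R)$. By the Hankel–Plancherel identity, the integral in Equation (16) equals $\int_0^R|g|^2r\,dr$.

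Such $g$ are dense, so each sector of $\mathcal H(B_{\mathbf 0})$ is a copy of $L^2((0,R),r\,dr)$. Use Parseval's identity in that space, together with $\sum_m|Y_{\ell m}|^2=(2\ell+1)/4\pi$. Equation (11) becomes

$$
Vw(k)=\frac{2\pi^2}{k}\sum_\ell(2\ell+1)\int_0^RJ_{\nu_\ell}^2(kr)\,r\,dr .
\tag{18}
$$

Since $\nu_0=\nu_2=\nu$ and $\nu_1=\nu_3=\nu+1$, this is Equations (13) and (14). At small argument,

$$
N(x)=c_n\,x^{3+n}\,[1+O(x^2)],\qquad
c_n=\frac{3}{4^\nu\,\Gamma(\nu+1)\Gamma(\nu+2)},
\tag{19}
$$

with $c_1=3/8$. Hence $w\propto(kR)^n$ in the infrared, and $\kappa=\infty$ for $n<0$. The upper bound for $0\le n\le1$ is proved in Appendix A. ∎

The removal of the gradient is essential to this result. If it were observable, one would have $\lambda_1=1$ and $w\propto(kR)^{n-2}$. Equation (1) would then fail at the measured tilt.

Consider next the spectrum proposed in [2],

$$
\mathcal P(k)=\frac{A_s}{1-(n_s-1)\ln(k/k_0)}=\frac{A_s}{(1-n_s)\ln(k/k_c)},\qquad k_c=k_0e^{-1/(1-n_s)} .
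\tag{20}
$$

Its pole is not integrable, so it must be modified near $k_c$ in order to define a Gaussian field. The local index is $n(k)\equiv1+d\ln\mathcal P/d\ln k=1-1/\ln(k/k_c)$, which rises from $0$ at $k=ek_c$ toward $1$. Take Equation (20) as the reference for $k\ge ek_c$, and continue it with $n=0$ below. Any other behavior of the host on those scales is counted in $D(\Omega)$.

With this choice $\ln\mathcal P$ is convex in $\ln k$. The spectrum therefore lies above the power law tangent to it at any given $k$. Replacing it by that power law leaves $P(k)$ in Equation (6) unchanged and can only lower $\|f\|$. It follows that

$$
w(k)\le\frac{18}{[1+n(k)][2+n(k)]}\le9
\tag{21}
$$

for all $k$ and $R$. The same argument covers every log-convex spectrum with $0\le n(k)\le1$.

Convexity is needed only for the explicit number. *For all spectra with $0\le n(k)\le4$, however the index varies, $\kappa$ is bounded by one absolute constant.* To see this, put $k_*=\max(k,1/R)$. The condition on the index implies

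$$
\frac{P(k_*)}{P(q)}\le1+\frac{q^4}{k_*^4},\qquad \frac{P(k)}{P(k_*)}\le\frac{k_*^4}{k^4}.
$$

Fix a smooth, compactly supported $\chi$ equal to one on the unit ball. Let $g(\mathbf y)=\chi(\mathbf y/R)e^{-i\mathbf k\cdot\mathbf y}$ if $kR\ge1$. Otherwise let $g(\mathbf y)=\chi(\mathbf y/R)(e^{-i\mathbf k\cdot\mathbf y}-1+i\mathbf k\cdot\mathbf y)$. In both cases $\hat f(\mathbf k)=\int fg\,d^3y$ for $f\in\mathcal T(B_{\mathbf 0})$. The Cauchy–Schwarz inequality in Fourier space gives

$$
Vw(k)\le\frac{k_*^4}{k^4}\int\left(|g|^2+k_*^{-4}|\nabla^2g|^2\right)d^3y .
\tag{22}
$$

The integrand is $O(k^4/k_*^4)$ and is supported in a volume $O(R^3)$, with constants depending only on $\chi$. This proves the assertion.

## 5. Statistical Properties of a Typical Patch

Let $\mathcal A$ be any property of the observable data. It could be that a bispectrum estimator exceeds a threshold, that the sky has a preferred axis, or that the patch is smooth to a given accuracy. Pinsker's inequality [19] states that the probabilities assigned to an event by two laws differ by at most $\sqrt{D/2}$. For an observer placed uniformly in $\Omega_R$, Equation (1) and the concavity of the square root give

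$$
\big|{\rm Prob}_\mu(\mathcal A)-{\rm Prob}_\gamma(\mathcal A)\big|
\le\left[\frac{\kappa VD(\Omega)}{2|\Omega_R|}\right]^{1/2}.
\tag{23}
$$

Thus **in every host of finite deficit, a sufficiently large $\Lambda$ makes a typical patch indistinguishable from the reference state by any measurement of these observables**, provided the reference is one of those for which Section 4 bounds $\kappa$. Smoothness, Gaussianity, homogeneity and isotropy are all inherited together. By Equation (3), the error falls at least as fast as $\Lambda^{-1/4}$.

The result extends to infinite hosts. If $\mu$ is statistically homogeneous, define the deficit density $s=\liminf_{L\to\infty}D(\Omega^L)/|\Omega^L|$, where $\Omega^L$ is a ball of radius $L$. Applying Equation (1) to these balls gives, at every position,

$$
D(B_{\mathbf x})\le\kappa\,s\,V .
\tag{24}
$$

The host has only to be within much less than one nat of equilibrium per patch volume.

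Three classes of hosts illustrate the scope of the assumption.

1. *Large-scale structure of any amplitude.* Add to the Gaussian field an independent field $u$ with arbitrary statistics. By convexity and Step 3, $D(\Omega)\le\frac12\big\langle\int d^3k\,(2\pi)^{-3}|\hat u|^2/P\big\rangle$. The integral is finite for every smooth $u$ of compact support, however large.

2. *Interacting equilibrium states.* Let $d\mu=Z^{-1}e^{-W}d\gamma$, with any interaction energy $W\ge0$. Jensen's inequality gives $D(\Omega)\le-\langle W\rangle_\mu-\ln Z\le\mathbb E[W]$. No weak-coupling expansion is involved.

3. *Selected hosts.* Condition $\gamma$ on any global requirement, anthropic or otherwise, of probability $e^{-S}$. Then $D(\Omega)\le S$.

The last class also yields a statement about individual hosts. Let $\phi$ be the fraction of positions in one realization at which $\mathcal A$ holds. Condition on $\phi\ge{\rm Prob}_\gamma(\mathcal A)+\epsilon$, so that the left-hand side of Equation (23) is at least $\epsilon$. Solving for $S$ gives

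$$
{\rm Prob}_\gamma\big[\phi\ge{\rm Prob}_\gamma(\mathcal A)+\epsilon\big]
\le\exp\left(-\frac{2\epsilon^2|\Omega_R|}{\kappa V}\right).
\tag{25}
$$

Hosts in which an appreciable excess of observers see a given anomaly are exponentially rare in the number of patches, despite the long-range correlations.

## 6. Large-Amplitude Structure in the Hosting Universe

For a power-law reference, the window also determines when structure beyond the horizon becomes visible. Add a given field $u$ to the Gaussian field. The data are then a shifted Gaussian, and the squared signal-to-noise ratio of the optimal test is

$$
\vartheta^2=\sup_f\frac{u(f)^2}{\|f\|^2}=\sum_ju(f_j)^2=2D(B_{\mathbf 0}).
\tag{26}
$$

Now let $u$ be an independent, centered, homogeneous and isotropic random field with spectrum $\mathcal P_u$. Equations (11) and (13) give the exact mean

$$
\Theta\equiv\langle\vartheta^2\rangle=\int\frac{dk}{k}\,\frac{\mathcal P_u(k)}{\mathcal P(k)}\,N(kR).
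\tag{27}
$$

For modes with $kR\ll1$ this reduces to

$$
\Theta\simeq\frac{c_nR^4}{\mathcal P(1/R)}\int\frac{dk}{k}\,k^4\,\mathcal P_u(k).
\tag{28}
$$

Convexity gives $D(B_{\mathbf 0})\le\Theta/2$. Hence $\Theta\ll1$ suffices for invisibility, whatever the statistics of $u$.

If $u$ is Gaussian and confined to $kR\le1$, the condition is also necessary. Take the $\ell=0$ observable with $g\propto r^\nu$ in Equation (17), for which

$$
\hat f(k)\propto k^{1-\nu}J_{\nu+1}(kR),
\tag{29}
$$

and normalize it to unit variance in $\gamma$. The field $u$ increases this variance by the integral (27), with $N(x)$ replaced by $(2\nu+2)J_{\nu+1}^2(x)$. The ratio of this kernel to $N(x)$ is continuous and positive on $0<x\le1$, and tends to $1/6$ at the origin. The variance of this single Gaussian observable therefore grows by at least a fixed multiple of $\Theta$. For such hosts, $\Theta\ll1$ is the necessary and sufficient replacement for the smoothness criterion of [2].

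For a very long mode only the Hessian $u_{ij}$ matters. By rotational symmetry, $\vartheta^2$ is a sum of multiples of $(\nabla^2u)^2$ and of the square of the trace-free part $u_{\langle ij\rangle}$. The coefficients follow from $u=\cos(\mathbf k\cdot\mathbf y)$ in the limit $k\to0$, where these two invariants are $k^4$ and $2k^4/3$. Equation (19) gives $\vartheta^2=c_n(kR)^4/\mathcal P(1/R)$ in this limit. One sixth of it comes from $\ell=0$ and five sixths from $\ell=2$. Therefore

$$
\vartheta^2=\frac{c_nR^4}{\mathcal P(1/R)}\left[\frac16(\nabla^2u)^2+\frac54\,u_{\langle ij\rangle}u_{\langle ij\rangle}\right].
\tag{30}
$$

A small uniform curvature $K$ corresponds to $u=-Kr^2/4$. For a Gaussian shift the Cramér–Rao bound is attained by a linear estimator, here the one in Equation (29). The smallest possible error of an unbiased measurement in linear theory is thus

$$
\sigma(K)=\left[\frac{8\,\mathcal P(1/R)}{3c_n}\right]^{1/2}\frac1{R^2}.
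\tag{31}
$$

For $n=1$ this is $\frac83\sqrt{A_s}/R^2$. Equation (31) optimizes over all estimators, whereas the floor derived in [7] refers to the volume average.

When $u$ is of order unity, two nonlinear effects enter. The local scale factor changes the size and weight of each patch. In addition, terms quadratic in $\nabla u$ contribute to the curvature, so the gradient can no longer simply be discarded. Entropy dilution survives both effects.

Let $\xi$ be a discrete random variable that records a coarse map $\bar\zeta(\mathbf x)$ of the host, and put $\Delta=\sup\bar\zeta-\inf\bar\zeta$. Assign to the observer at $\mathbf x$ the ball $B_{\mathbf x}$ of coordinate radius $r(\mathbf x)=Re^{-\bar\zeta(\mathbf x)}$. Weight observers by proper volume, $dm=e^{3\bar\zeta}d^3x$. If $\zeta$ stays within $\delta$ of $\bar\zeta(\mathbf x)$ across the ball, the ball lies between the geodesic balls of radii $Re^{\mp\delta}$.

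Let $D_\xi$ denote deficits of the law conditioned on $\xi$. By the chain rule [19], the mean of $D_\xi(\Omega)$ exceeds $D(\Omega)$ by at most the Shannon entropy of $\xi$. Let $D'_\xi$ denote the same quantities with the gradient retained, i.e., with only $\int f\,d^3x=0$ imposed in Equation (4).

**Theorem 3.** *Let the reference be a power law with $0<n<2$, and let the host lie in a coordinate ball of radius $L$. There is a constant $C_n$, depending only on $n$, such that*

$$
\int D_\xi(B_{\mathbf x})\,dm\le C_n(1+3\Delta)\,V\,D_\xi(\Omega),
\tag{32}
$$

$$
\int D'_\xi(B_{\mathbf x})\,dm\le C_n(1+3\Delta)\,V\left[1+\Big(\frac{L}{r_{\min}}\Big)^{2-n}\right]D'_\xi(\Omega).
\tag{33}
$$

*The integrals run over observers whose ball lies in $\Omega$, and $r_{\min}=\inf r$.*

By Equation (8), whose proof does not use the second condition in Equation (4), it is enough to bound $\int\|\Pi_{B_{\mathbf x}}h\|^2dm$ by the appropriate multiple of $\|h\|^2$. Put $\hat u=P\hat h$ and $\sigma=1-n/2\in(0,1)$, and define

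$$
[u]_U^2=\iint_{U\times U}\frac{|\nabla u(\mathbf y)-\nabla u(\mathbf z)|^2}{|\mathbf y-\mathbf z|^{3+2\sigma}}\,d^3y\,d^3z .
\tag{34}
$$

Since $1/P\propto k^{2+2\sigma}$, Plancherel's theorem gives $\|h\|^2=b\,[u]_{\mathbb R^3}^2$ for a constant $b$. Also $\langle f,h\rangle=\int fu\,d^3y$. Hence $\|\Pi_Bh\|^2\le b\,[\tilde u]_{\mathbb R^3}^2$ for any compactly supported $\tilde u$ that agrees with $u$ on a ball $B$ up to an affine function. If the gradient is retained, the agreement must be up to a constant.

The Sobolev space $W^{1+\sigma,2}$ of the unit ball has a bounded extension operator to compactly supported functions on $\mathbb R^3$ [22]. Subtract the mean of $u$, use the Poincaré inequality, extend, and rescale to radius $r$. This produces a $\tilde u$ with

$$
[\tilde u]_{\mathbb R^3}^2\le C_n\left([u]_B^2+r^{-2\sigma}\int_B|\nabla u|^2d^3y\right).
\tag{35}
$$

If the mean gradient is subtracted as well, Jensen's inequality bounds the second term by a multiple of the first, and it can be dropped.

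It remains to count overlaps. A point $\mathbf y$ lies in $B_{\mathbf x}$ only if $r(\mathbf x)>|\mathbf x-\mathbf y|$. Since $dm=R^3r^{-3}d^3x$, the total weight of the balls containing $\mathbf y$ is at most

$$
R^3\int_{|\mathbf x-\mathbf y|<r_{\max}}\min\left(r_{\min}^{-3},\,|\mathbf x-\mathbf y|^{-3}\right)d^3x=V(1+3\Delta).
\tag{36}
$$

Thus $\int[u]_{B_{\mathbf x}}^2dm\le V(1+3\Delta)[u]_{\mathbb R^3}^2$, which proves Equation (32).

In the same way, the second term of Equation (35) contributes at most $V(1+3\Delta)\,r_{\min}^{-2\sigma}\int_\Omega|\nabla u|^2d^3y$. The fractional Hardy inequality [23] states that $\int|\nabla u|^2|\mathbf y|^{-2\sigma}d^3y\le C_n[u]_{\mathbb R^3}^2$. With the origin at the center of the host, it gives $\int_\Omega|\nabla u|^2d^3y\le C_nL^{2\sigma}[u]_{\mathbb R^3}^2$. Equation (33) follows. ∎

The overlap factor grows only linearly with the amplitude $\Delta$, although the observer density varies by $e^{3\Delta}$. For a fixed host of finite deficit, the two bounds vanish as $R^3$ and $R^{1+n}$. The second uses no linearization in $\zeta$, because a constant rescaling of coordinates is exact. In proper units, the reference seen by each observer is the same power law with amplitude $A_se^{(n-1)\bar\zeta(\mathbf x)}$.

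Equation (33) also extends the mechanism of [9,10] to non-Gaussian seeds. Let $\zeta=\Phi(\psi)$ with $\Phi''$ bounded, where $\psi$ has finite deficit $D'$ relative to a power law with $0<n<1$. Apply Equation (33) to $\psi$ with $\bar\zeta=0$, followed by Pinsker's inequality. The increments of $\psi$ in a random patch can then be coupled to equal a Gaussian field $\beta$, with probability tending to one as $R\to0$. On that event Taylor's theorem gives

$$
\zeta(\mathbf x+\mathbf y)-\zeta(\mathbf x)=\Phi'(\psi(\mathbf x))\,\beta(\mathbf y)+O(\beta^2).
\tag{37}
$$

By self-similarity, $\beta$ is of order $R^{(1-n)/2}$. This last statement concerns field values, and is weaker than the indistinguishability expressed by Equation (23).

## 7. Summary

The Small Patch Hypothesis does not require a host near maximum entropy in any global sense. A finite entropy deficit, of any origin, is shared among the patches in proportion to their volume, up to a constant whose optimal value is given by Equation (6). That constant is below $3.1$ for the observed power law and at most $9$ for the logarithmic spectrum. A host with much less than one nat of deficit per patch therefore presents a typical observer with the standard smooth, Gaussian sky.

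Volume dilution is a property of the spectrum and of the gauge freedom together. It fails for power laws with $n_s<0$, and it would fail at the observed tilt if a uniform gradient were observable. In the latter case a slower dilution still holds. Both forms persist when observers are weighted by proper volume in a host of large amplitude. For Gaussian super-horizon structure, Equation (27) gives a necessary and sufficient condition for invisibility in linear theory.

Several parts of the hypothesis are not established here. The amplitude and tilt of the reference spectrum are inputs, as are adiabaticity and the dominance of the growing mode. Tensor perturbations are not included. Finiteness of the deficit is a real restriction, since a departure from the reference that persists to arbitrarily small scales need not be diluted. The entropy used is the Shannon entropy of $\zeta$, so no conclusion is drawn about gravitational entropy, the arrow of time, or how the host reached its state.

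## Appendix A. Bounding the Window of a Power-Law Spectrum

Let $0<n\le1$, so that $\frac12<\nu\le1$, and define

$$
T(t)=2\sum_{j\ge0}(\nu+j)J_{\nu+j}^2(t),\qquad Q(x)=\frac{3}{x^3}\int_0^xt\,T(t)\,dt .
\tag{A1}
$$

The coefficient of $J_{\nu+j}^2$ in Equation (14) is at most $6+6j/\nu$. Hence $\Sigma\le(3/\nu)T$, and

$$
w(k)\le\frac{3\pi}{2\nu}\,Q(kR).
\tag{A2}
$$

The Bessel recurrences give $(2\alpha J_\alpha^2)'=t(J_{\alpha-1}^2-J_{\alpha+1}^2)$. The derivative of $T$ therefore telescopes to $T'=t(X^2+Y^2)$, where $X=J_{\nu-1}$ and $Y=J_\nu$. The relations $X'=(\nu-1)X/t-Y$ and $Y'=X-\nu Y/t$ imply

$$
T''=(2\nu-1)(X^2-Y^2),\qquad
(tXY)'=t(X^2-Y^2),\qquad
(t^2Y^2)'=2t^2XY+2(1-\nu)tY^2 .
\tag{A3}
$$

By the first two identities, $tT'-T$ and $(2\nu-1)tXY$ have the same derivative. Both vanish at $t=0$, so they are equal. Using this, and then the third identity with $\nu\le1$,

$$
Q'(x)=\frac3{x^4}\int_0^xt\,(tT'-T)\,dt
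=\frac{3(2\nu-1)}{x^4}\int_0^xt^2XY\,dt
\le\frac{3(2\nu-1)}{2}\,\frac{J_\nu^2(x)}{x^2}.
\tag{A4}
$$

Since $Q=O(x^{2\nu-1})$ at the origin, $Q(0)=0$. The Weber–Schafheitlin integral [24] is $\int_0^\infty J_\nu^2x^{-2}dx=4/[\pi(4\nu^2-1)]$ for $\nu>\frac12$. It follows that $Q\le6/[\pi(2\nu+1)]$, and so

$$
w\le\frac{9}{\nu(2\nu+1)}=\frac{18}{(1+n)(2+n)} .
\tag{A5}
$$

The case $n=0$ follows by continuity in $n$ at fixed $kR$.

The bound is close to the true value. For $n=1$ and $kR=2$, keep the first three terms of Equation (14) and use Lommel's integral, $\int_0^xtJ_m^2\,dt=\frac12x^2(J_m^2-J_{m-1}J_{m+1})$. The tabulated values of $J_0(2),\dots,J_4(2)$ are $0.2239$, $0.5767$, $0.3528$, $0.1289$ and $0.0340$, which give $N(2)>4.1$. Thus $2.4<\kappa\le3$ for a scale-invariant spectrum. In particular, ordinary subadditivity fails.

## Appendix B. Confronting the Bounds with the Observed Universe

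The numbers in this Appendix are substitutions into the formulas above; no data analysis is involved. Adopt $A_s=2.1\times10^{-9}$, $k_0=0.05\,{\rm Mpc}^{-1}$, $\Omega_m=0.315$ and $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$ [25], with $n_s=0.968$ as in [2]. Then

$$
H_0R\simeq4.39,\qquad R\simeq19.5\ {\rm Gpc},\qquad
\mathcal P(1/R)\simeq2.6\times10^{-9},\qquad c_n\simeq0.39,\qquad\kappa<3.1 .
\tag{B1}
$$

The host of [2] has a size $k_c^{-1}\simeq7.5\times10^{11}$ Gpc. A ball of that radius contains about $5.6\times10^{31}$ patch volumes. Even with $\kappa=9$, Equation (23) shows that a deficit of $10^{27}$ nats changes the probability of any outcome by less than $0.01$ for a randomly placed observer.

Consider structure of variance $\sigma_u^2$ concentrated at a wavenumber $k$. By Equation (28), it reaches $\Theta=1$ at

$$
k^{-1}\simeq110\,\sigma_u^{1/2}\,R .
\tag{B2}
$$

For $\sigma_u\sim1$ this should be read as an order of magnitude, because of the nonlinear terms discussed in Section 6. Structure of unit variance at $k_c$ has $\Theta\sim10^{-34}$. Since $\Theta\propto\Lambda^{-(3+n_s)/6}$, it would remain invisible if $\Lambda$ were lowered by some fifty orders of magnitude. The invisibility of such a host therefore does not single out the observed $\Lambda$.

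Finally, Equation (31) gives $\sigma(\Omega_K)=\sigma(K)/H_0^2\simeq7\times10^{-6}$ for an observer who collects data forever. With the present last-scattering radius and the parameters of [7], it gives $1.3\times10^{-5}$. This is slightly below the value of about $1.5\times10^{-5}$ obtained there from the volume average.
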